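\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}_{N,\beta}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}^{+}}
\newcommand{\lemp}{\mathrm{lemp}_N}
\newcommand{\emp}{\mathrm{emp}_N}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\near}{\mu_{\mathrm{near}}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[1]{\smallskip\noindent\textbf{\textit{Step #1.}}}

\title{Large deviations for Coulomb gases at every mesoscopic scale}
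\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Coulomb gas of $N$ particles in dimension $d\ge2$, at any inverse temperature $\beta\gg1/N$. We prove that the local empirical measure at a bulk point satisfies a large deviations principle at every scale $N^{-1/d}\ll\ell\ll1$. The rate function is an energy above the Debye length $(N\beta)^{-1/2}$, an entropy below it, and a combination of the two at that length. Padilla-Garza obtained the first two statements for $d\ge3$, at intermediate temperatures and scales $N^{-\lambda}$ with $\lambda<\frac1{d(d+2)}$. We also find the leading constant in mesoscopic hole probabilities, and show that the microscopic point process is asymptotically Poisson whenever $N^{-1}\ll\beta\ll N^{2/d-1}$.
\end{abstract}

\section{Introduction}

Let $d\ge2$. Set $g(x)=|x|^{2-d}$ if $d\ge3$ and $g(x)=-\log|x|$ if $d=2$, so that $-\Delta g=c_d\delta_0$ with $c_d>0$. The Coulomb gas with confining potential $V$ and inverse temperature $\beta=\beta_N$ is the random configuration $X_N=(x_1,\dots,x_N)\in(\R^d)^N$ with law
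\begin{equation}
d\PP=\frac{e^{-\beta\mathcal H_N(X_N)}}{Z_{N,\beta}}\,dX_N,\qquad
\mathcal H_N(X_N)=\frac12\sum_{i\ne j}g(x_i-x_j)+N\sum_{i}V(x_i).
\end{equation}
When $N\beta\to\infty$, the empirical measure $\emp=\frac1N\sum_i\delta_{x_i}$ concentrates at the equilibrium measure $\mu_V$, the probability measure that minimizes
\[
\mathcal I_V(\mu)=\frac12\iint g(x-y)\,d\mu(x)\,d\mu(y)+\int V\,d\mu .
\]
The corresponding large deviations principle (LDP) has speed $\beta N^2$ \cite{BZ,CGZ,GZ}.

Our subject is the probability of seeing an atypical density in a small window, of size $\ell$, in the bulk of the gas. Padilla-Garza \cite{PG} studied this question for $d\ge3$, $\ell=N^{-\lambda}$ and $\beta=N^{-\gamma}$, under the restrictions
\begin{equation}\label{eq:old}
\frac{d-2}{d}<\gamma<1,\qquad 0<\lambda<\frac1{d(d+2)} .
\end{equation}
He proved an LDP governed by energy if $\gamma<1-2\lambda$ and by entropy if $\gamma>1-2\lambda$. For $\gamma=1-2\lambda$ he estimated the probability of small balls around bounded densities in terms of a functional that depends on $N$. He expected a similar result for larger $\lambda$, the full mesoscopic range being $0<\lambda<1/d$.

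The typical behavior at small scales is better understood. In the plane, local laws down to the scale $N^{-1/2+\epsilon}$ are due to Bauerschmidt, Bourgade, Nikula and Yau \cite{BBNY} and to Lebl\'e \cite{Le}. Armstrong and Serfaty \cite{AS} proved local laws in all dimensions down to a minimal length that depends on the temperature. They also localized the LDP of \cite{LS} for the empirical field, which describes the microscopic arrangement of particles at the equilibrium density. The estimates of \cite{AS} and of Thoma \cite{T1} bound the probability of an atypical density from above, without identifying the constant in the exponent. For the one-dimensional log gas, a transition between energy and entropy was recently established for Gaussian fluctuations \cite{DLP}.

We prove the LDP for every $d\ge2$, every $\beta\gg1/N$ and every $N^{-1/d}\ll\ell\ll1$. In particular $\beta$ may be constant, and the number $N\ell^d$ may diverge arbitrarily slowly. In the critical regime we obtain a full LDP, with a rate function that does not depend on $N$.

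The method has two further consequences. The first is the leading term of the probability of a mesoscopic hole. Such asymptotics were predicted by Jancovici, Lebowitz and Manificat \cite{JLM}; see \cite{AR} for the Ginibre ensemble and \cite{Ch} for macroscopic holes in the plane. The second is convergence of the microscopic point process to a Poisson process when $N^{-1}\ll\beta\ll N^{2/d-1}$. Lambert \cite{La} proved Poisson convergence when $N\beta$ has a finite limit. Padilla-Garza, Peilen and Thoma \cite{PPT} proved it for $d=2$ and $N^{-1}\ll\beta\ll(\sqrt N\log N)^{-1}$. Thoma \cite{T2} showed that for $d=2$ and $\beta\to0$ all limit points are mixed Poisson processes, and conjectured a Poisson limit in every dimension. We confirm this at bulk points.

The bound on $\lambda$ in \eqref{eq:old} arises because errors made on the whole system are compared with the cost of a local event. We condition on the particles outside a ball, so that all errors are proportional to the number of particles in the ball, and we pass from one ball to the next by induction. This scheme, and the separation of the exterior potential into nearby positive charges and a regular remainder, come from \cite{BBNY}. In each ball we split the Hamiltonian around a thermal equilibrium measure, as is done globally in \cite{AS,PG}. Three ingredients make the induction work at all scales and temperatures. The first is a smearing of charges that stays inside the ball and tolerates the boundary layer of the conditional gas (Lemma \ref{lem:smear}). The second is an interior estimate for the Poisson--Boltzmann equation, which prevents errors from accumulating above the Debye length (Lemma \ref{lem:pde}). The third is a comparison with independent points below that length, with errors that are summable over dyadic scales (Lemma \ref{lem:below}).

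\section{Main definitions and statement of main results}

We write $B_r=B(0,r)$ for open balls, and identify an absolutely continuous measure with its density. The space $\M(\R^d)$ of positive Radon measures has the vague topology. For a compact set $K$, the space $\M(K)$ has the topology of weak convergence.

\begin{definition}
A continuous function $V:\R^d\to\R$ is \emph{admissible} if:
\begin{itemize}
\item[1.] The function $\widetilde V=V-\mathbf 1_{d=2}\log(1+|x|)$ tends to $+\infty$ at infinity, and $\int e^{-\alpha\widetilde V}<\infty$ for some $\alpha>0$.
\item[2.] The origin is an interior point of $\Sigma=\operatorname{supp}\mu_V$.
\item[3.] $V$ is $C^2$ near the origin, and $m:=\Delta V(0)/c_d>0$.
\end{itemize}
\end{definition}

By Frostman's theorem (see \cite[Chapter 2]{Se}), the first condition implies that $\mu_V$ exists, is unique and has compact support, and that $g*\mu_V+V$ is constant quasi-everywhere on $\Sigma$. Hence $m=\mu_V(0)$. Every potential allowed in \cite{PG} is admissible.

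\begin{definition}
For $r>0$ let
\[
n_r=Nr^d,\qquad \kappa_r=N\beta r^2,\qquad \lemp^r=\frac1{n_r}\sum_{i=1}^N\delta_{x_i/r}\in\M(\R^d).
\]
We call $\lemp^r$ the \emph{local empirical measure} at scale $r$.
\end{definition}

\begin{definition}
The \emph{energy} of a signed Radon measure $\sigma$ on $\R^d$ is
\begin{equation}\label{eq:E}
\E(\sigma)=\sup_{\phi\in C_c^\infty(\R^d)}\Big\{2\int\phi\,d\sigma-\frac1{c_d}\int|\nabla\phi|^2\Big\}.
\end{equation}
This extends the Coulomb energy $\iint g(x-y)\,d\sigma\,d\sigma$; see \eqref{eq:EG}. For $\mu\in\M(\R^d)$ we set
\[
\NN[\mu|m]=\int_{\R^d}\Big(\mu\log\frac\mu m-\mu+m\Big)dx
\]
if $\mu$ is absolutely continuous, and $\NN[\mu|m]=\infty$ otherwise.
\end{definition}

Random variables $\xi_N$ satisfy an LDP at speed $s_N$ with good rate function $I$ if $I\ge0$ has compact sublevel sets and, for every Borel set $A$,
\[
-\inf_{A^\circ}I\le\liminf_{N}\frac{\log\mathbf P(\xi_N\in A)}{s_N}\le\limsup_{N}\frac{\log\mathbf P(\xi_N\in A)}{s_N}\le-\inf_{\overline A}I .
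\]

\begin{theorem}\label{thm:main}
Let $d\ge2$ and let $V$ be admissible. Let $\beta=\beta_N$ and $\ell=\ell_N$ satisfy
\[
N\beta\to\infty,\qquad \ell\to0,\qquad N\ell^d\to\infty .
\]
In each of the following regimes, $\lemp^\ell$ satisfies under $\PP$ an LDP in $\M(\R^d)$ at speed $s_N$ with good rate function $I$.
\begin{itemize}
\item Subcritical regime, $N\beta\ell^2\to\infty$:
\[s_N=\beta N^2\ell^{d+2},\qquad I(\mu)=\tfrac12\E(\mu-m).\]
\item Supercritical regime, $N\beta\ell^2\to0$:
\[s_N=N\ell^d,\qquad I(\mu)=\NN[\mu|m].\]
\item Critical regime, $N\beta\ell^2\to\kappa_*\in(0,\infty)$:
\[s_N=N\ell^d,\qquad I(\mu)=\tfrac{\kappa_*}2\E(\mu-m)+\NN[\mu|m].\]
\end{itemize}
Moreover, let $\Omega$ be a nonempty bounded convex open set. Then $\lemp^\ell|_\Omega$ satisfies an LDP in $\M(\overline\Omega)$ at speed $s_N$ with good rate function
\begin{equation}
I_\Omega(\nu)=\inf\{I(\nu+\rho):\rho\in\M(\R^d),\ \rho(\Omega)=0\}.
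\end{equation}
\end{theorem}

\begin{remark}
The observable of \cite{PG} corresponds to $\ell=N^{-\lambda}$ and a cube $\Omega$. In the first two regimes $I_\Omega$ is the rate function found there, denoted $\frac12\Phi^m_\Omega$ and $\NN[\,\cdot\,|m\mathbf 1_\Omega]$ respectively. We use measures on $\overline\Omega$ because mass can accumulate on $\partial\Omega$ at finite energy.
\end{remark}

\begin{remark}
Every sequence $(\beta_N,\ell_N)$ as in the theorem has a subsequence in one of the three regimes. The range of scales is the whole mesoscopic range: if $N\ell^d$ stays bounded the window shows individual particles, and if $\ell$ stays of order one it shows the variations of $\mu_V$. We do not treat points of $\partial\Sigma$, or the case of bounded $N\beta$, in which $\mu_V$ is no longer the limiting density.
\end{remark}

The event that a region is empty has no interior, so the next statement needs more than the LDP lower bound.

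\begin{theorem}\label{thm:hole}
In each regime of Theorem \ref{thm:main},
\[
\lim_{N\to\infty}\frac1{s_N}\log\PP(\text{no particle lies in }\ell\Omega)=-I_\Omega(0).
\]
In the supercritical regime $I_\Omega(0)=m|\Omega|$. In the subcritical regime $I_\Omega(0)=\frac12c_dm^2\int_\Omega w$, where $-\Delta w=1$ in $\Omega$ and $w=0$ on $\partial\Omega$.
\end{theorem}

For $d=2$, $V=|x|^2/2$, $\Omega=B_1$ and any fixed $\beta>0$, the logarithm of the hole probability is therefore asymptotic to $-\frac\beta8(\sqrt N\ell)^4$. At $\beta=2$ this is the classical Ginibre value.

The last result describes the endpoint $\ell=N^{-1/d}$ of the supercritical regime.

\begin{theorem}\label{thm:poisson}
Let $d\ge2$, let $V$ be admissible, and assume $N\beta\to\infty$ and $\beta N^{1-2/d}\to0$. Then $\sum_i\delta_{N^{1/d}x_i}$ converges in law, in the vague topology, to the Poisson process of intensity $m$.
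\end{theorem}

\section{Additional definitions}\label{sec:def}

We write $\ent[\rho|\mu]=\int\log\frac{d\rho}{d\mu}\,d\rho$ and $\G(\mu,\rho)=\iint g(x-y)\,d\mu(x)\,d\rho(y)$. To treat the regimes together we write
\[
I(\mu)=\tfrac a2\,\E(\mu-m)+b\,\NN[\mu|m],
\]
where $(a,b)$ is $(1,0)$, $(0,1)$ or $(\kappa_*,1)$, and a term with coefficient zero is omitted. Thus $n_\ell\kappa_\ell/s_N\to a$ and $n_\ell/s_N\to b$. Unless we say otherwise, $c$ and $C$ are positive constants depending only on $d$ and $V$.

Fix $\bar r\in(0,1]$ such that $B_{5\bar r}\subset\Sigma$, $V\in C^2(B_{5\bar r})$ and $\omega(\bar r)\le m/2$, where
\[
\omega(r)=\sup_{B_{4r}}|c_d^{-1}\Delta V-m| .
\]
For $r\le\bar r$ let $V_r(x)=r^{-2}V(rx)$ and $m_r=\Delta V_r/c_d$.

\begin{definition}
The electric field at scale $r$ and its size are
\[
E^r=\nabla V_r+\nabla g*\lemp^r,\qquad D(r)=\int_{B_4}|E^r| .
\]
\end{definition}
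On $B_4$ we have
\begin{equation}\label{eq:field}
E^r(x)=r^{-1}(\nabla V+\nabla g*\emp)(rx),\qquad \dv E^r=c_d(m_r-\lemp^r).
\end{equation}

\begin{definition}\label{def:cond}
Let $\F_r$ be the $\sigma$-algebra generated by the labels and positions of the particles outside $B_r$. We refer to these data as the \emph{exterior} of $B_r$. Let $k$ be the number of particles in $B_r$, and let $Y=(y_1,\dots,y_k)\in B_1^k$ be their positions divided by $r$. With $n=n_r$ and $\kappa=\kappa_r$, set
\[
\mu_Y=\frac1n\sum_{i=1}^k\delta_{y_i},\qquad \near=\lemp^r|_{B_3\setminus B_1},\qquad U_0=V_r+g*(\lemp^r|_{\R^d\setminus B_3}),
\]
and $U=U_0+g*\near$. The conditional law of $Y$ given $\F_r$ is
\begin{equation}\label{eq:Q}
dQ\ \propto\ \exp\Big(-\frac\kappa{2n}\sum_{i\ne j}g(y_i-y_j)-\kappa\sum_iU(y_i)\Big)dY\quad\text{on }B_1^k .
\end{equation}
If $k\ge1$ and $\rho$ is a density of mass $k/n$, then $\Pi_\rho$ denotes the law of $k$ independent points with density $\frac nk\rho$.
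\end{definition}

We discard the null event that a particle lies on $\partial B_r$. Then $U\in C^2(\overline B_1)$.

\begin{definition}\label{def:smear}
Let $\lambda_\eta$ be the uniform probability measure on the ball $B_\eta$. For $n\ge2^d$ put $\eta=n^{-1/d}$, $t=1-\eta$ and $q=t^{(d-2)/2}$. The \emph{smeared charges} are
\[
\sigma_y=q\,\delta_{ty}*\lambda_\eta+(1-q)\lambda_1,\qquad \widetilde\mu_Y=\frac1n\sum_{i=1}^k\sigma_{y_i}.
\]
\end{definition}
For $y\in B_1$, $\sigma_y$ is a probability measure on $B_1$. We have $0\le1-q\le C\eta$, and $q=1$ if $d=2$.

\section{Preliminary results}

We first collect standard facts about $\E$. Optimizing over multiples of $\phi$ in \eqref{eq:E} shows that $\sqrt{\E/c_d}$ is the norm dual to $\|\nabla\phi\|_{L^2}$. Hence $\E(\dv\mathbf v)\le c_d\|\mathbf v\|_{L^2}^2$. By the Riesz representation theorem, every $\sigma$ of finite energy is the divergence of a field $\mathbf v$ for which equality holds. If $\sigma$ has total mass zero and is supported in $\overline B_T$, the Poincar\'e inequality gives
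\begin{equation}\label{eq:H-1}
\E(\sigma)\le C_T\|\sigma\|_{H^{-1}(\R^d)}^2 .
\end{equation}
If in addition $\sigma$ has a bounded density, integration by parts gives
\begin{equation}\label{eq:EG}
\E(\sigma)=c_d^{-1}\|\nabla g*\sigma\|_{L^2}^2=\G(\sigma,\sigma).
\end{equation}

By \eqref{eq:E} and the variational formula for the entropy, $I$ is the supremum over $\phi,f\in C_c^\infty(\R^d)$ of the continuous affine functionals
\begin{equation}\label{eq:Psi}
\Psi_{\phi,f}(\mu)=a\Big(\int\phi\,d(\mu-m)-\frac1{2c_d}\int|\nabla\phi|^2\Big)+b\Big(\int f\,d\mu-m\int(e^f-1)\Big).
\end{equation}
So $I$ is convex and lower semicontinuous. A choice $\phi=f\ge\mathbf 1_{B_j}$ gives
\begin{equation}\label{eq:mass}
(a+b)\mu(B_j)\le\Psi_{\phi,f}(\mu)+C_j ,
\end{equation}
which shows that $I$ is a good rate function.

Call $\mu\in\M(\R^d)$ \emph{simple} if it has a bounded density, equal to $m$ outside a bounded set, with $\int(\mu-m)=0$.

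\begin{lemma}\label{lem:approx}
Let $I(\mu)<\infty$ and let $\psi\in C_c^\infty(\R^d)$ be a probability density. For large $T$ there are simple measures $\mu_T$, equal to $\mu*\psi$ on $B_T$, such that $\limsup_{T\to\infty}I(\mu_T)\le I(\mu)$.
\end{lemma}

\begin{proof}
Let $\mu'=\mu*\psi$. Jensen's inequality gives $\NN[\mu'|m]\le\NN[\mu|m]$. We will also use
\begin{equation}\label{eq:quad}
s\log(s/m)-s+m\le(s-m)^2/m\qquad(s\ge0).
\end{equation}

Suppose $a=0$. Let $e_T=\int_{B_T}(\mu'-m)$ and take a bounded set $S_T\subset\R^d\setminus B_T$. Define $\mu_T$ to be $\mu'$ on $B_T$, $m-e_T/|S_T|$ on $S_T$, and $m$ elsewhere. If $|S_T|$ is large enough, then $\mu_T$ is simple and \eqref{eq:quad} gives $\NN[\mu_T|m]\le\NN[\mu'|m]+1/T$.

Suppose $a>0$. Write $\mu-m=\dv\mathbf v$ with $c_d\|\mathbf v\|_{L^2}^2=\E(\mu-m)$, and let $\mathbf v'=\mathbf v*\psi$. Both $\mathbf v'$ and $\dv\mathbf v'=\mu'-m$ are smooth, belong to $L^2$, and tend to zero at infinity. Take $\chi_T\in C_c^\infty(\R^d;[0,1])$ equal to $1$ on $B_T$ with $|\nabla\chi_T|\le1$, and set
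\[
\mu_T=m+\dv(\chi_T\mathbf v').
\]
Outside $B_T$ we have $|\mu_T-m|\le|\dv\mathbf v'|+|\mathbf v'|$. Hence $\mu_T\ge0$ for large $T$, so that $\mu_T$ is simple. The same bound and \eqref{eq:quad} give $\NN[\mu_T|m]\le\NN[\mu'|m]+o(1)$. Finally $\E(\mu_T-m)\le c_d\|\chi_T\mathbf v'\|_{L^2}^2\le\E(\mu-m)$.
\end{proof}

For $u\in C^2(B(x,\tau))$ we have the interior estimate
\begin{equation}\label{eq:grad}
|\nabla u(x)|\le C\tau\sup_{B(x,\tau)}|\Delta u|+C\min\Big\{\tau^{-d}\int_{B(x,\tau)}|\nabla u|,\ \tau^{-1}\osc_{B(x,\tau)}u\Big\}.
\end{equation}
It follows from the harmonic case by subtracting the Newtonian potential of $\mathbf 1_{B(x,\tau)}\Delta u$.

The next lemma expresses Debye screening. Its proof combines the argument of Keller and Osserman with Caffarelli's nondegeneracy argument for the obstacle problem.

\begin{lemma}\label{lem:pde}
There is $\delta_1>0$, depending only on $d$ and $m$, with the following property. Let $r\le\bar r$ and $\kappa\ge1$, and let $u\in C^2(B_1)$ satisfy
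\begin{equation}\label{eq:PB}
\Delta u=c_d\kappa(m_r-e^{-u})
\end{equation}
and $\int_{B_1}|\nabla u|\le\delta_1\kappa$. Then, on $B_{1/2}$,
\[
|e^{-u}-m|\le\omega(r)+C/\kappa,\qquad|\nabla u|\le C\sqrt\kappa .
\]
\end{lemma}

\begin{proof}
Let $s=1/10$, $\omega=\omega(r)$ and $x_0\in B_{9s}$. Put $\varphi=1-|x-x_0|^2/s^2$. The function $2\log\varphi-u$ attains its maximum over $B(x_0,s)$ at some point $x_1$. At that point
\[
0\ge\Delta(2\log\varphi-u)\ge-C\varphi^{-2}-c_d\kappa(m+\omega-e^{-u}).
\]
Therefore
\begin{equation}\label{eq:up}
e^{-u(x_0)}\le\varphi(x_1)^2e^{-u(x_1)}\le m+\omega+C/\kappa .
\end{equation}
In particular $|\Delta u|\le C\kappa$ on $B_{9s}$.

Next take $A>\osc_{B(x_0,s)}u$. The function $u+A\varphi$ attains its maximum over $\overline B(x_0,s)$ at an interior point $x_2$. There $u(x_2)\ge u(x_0)$ and $\Delta u(x_2)\le2dA/s^2$. By \eqref{eq:PB},
\begin{equation}\label{eq:low}
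e^{-u(x_0)}\ge m-\omega-C\kappa^{-1}\osc_{B(x_0,s)}u .
\end{equation}

Estimate \eqref{eq:grad} with $\tau=\delta_1^{1/(d+1)}\le s$ gives $\osc_{B_{8s}}u\le C\delta_1^{1/(d+1)}\kappa$. If $\delta_1$ is small, \eqref{eq:low} then gives $e^{-u}\ge m/4$ on $B_{7s}$. With \eqref{eq:up}, this shows that $\osc_{B_{7s}}u\le C$. A second use of \eqref{eq:low} gives $e^{-u}\ge m-\omega-C/\kappa$ on $B_{6s}$. The gradient bound follows from \eqref{eq:grad} with $\tau=s\kappa^{-1/2}$.
\end{proof}

The only global information that we need is the following consequence of the macroscopic LDP. A proof under our hypotheses is included in Appendix B.

\begin{lemma}\label{lem:macro}
Assume $N\beta\to\infty$. For every $\delta>0$ there is $c_\delta>0$ such that, for large $N$,
\[
\PP(D(r)>\delta)\le e^{-c_\delta\beta N^2}\qquad\text{for all }r\in[\bar r/8,\bar r].
\]
\end{lemma}

\section{Proof of upper bound}

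Both bounds of the LDP follow from a description of the gas in a ball whose radius is a large multiple of $\ell$. In the next lemma lengths are measured in units of $\ell$. Thus $n=n_\ell$, the points $y_1,\dots,y_k$ are those $x_i/\ell$ that lie in $B_L$, $\mu_Y=\lemp^\ell|_{B_L}$, and $Q$ is the law of $Y$ given $\F_{L\ell}$.

\begin{lemma}\label{lem:key}
Assume one of the regimes of Theorem \ref{thm:main}, and let $\epsilon\in(0,m/2)$. For every sufficiently large $L$ there are events $G_N\in\F_{L\ell}$ such that the following holds for large $N$. We have $\PP(G_N^c)\le e^{-s_N/\epsilon}$. For every exterior in $G_N$ there is a bounded positive density $\mu_*$ on $B_L$, of mass $k/n\le CL^d$, such that:
\begin{itemize}
\item[(a)] $|\mu_*-m|\le\epsilon$ on $B_{L/2}$.
\item[(b)] For each fixed $\phi\in C_c^\infty(B_L)$,
\[
\log\frac{dQ}{d\Pi_{\mu_*}}(Y)\le-as_N\Big(\int\phi\,d(\mu_Y-\mu_*)-\frac1{2c_d}\int|\nabla\phi|^2\Big)+o(s_N).
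\]
\item[(c)] Fix $\Lambda>0$. If $\rho$ is a density on $B_L$ of mass $k/n$, with $\rho\le\Lambda$ on $B_{L/2}$ and $\rho=\mu_*$ elsewhere, then
\[
\ent[\Pi_\rho|Q]\le s_N\Big(\frac a2\E(\rho-\mu_*)+b\,\ent[\rho|\mu_*]\Big)+o(s_N).
\]
\end{itemize}
The error terms are uniform in the exterior, in $Y$ and in $\rho$.
\end{lemma}

We prove this lemma in the next section.

\begin{proof}[Proof of Theorem \ref{thm:main}, upper bound in $\M(\R^d)$]
Fix $\phi,f\in C_c^\infty(\R^d)$ and $\epsilon\in(0,m/2)$. Apply Lemma \ref{lem:key} with $B_{L/2}$ containing the supports of $\phi$ and $f$. By independence,
\[
\EE_{\Pi_{\mu_*}}e^{n\int f\,d\mu_Y}=\Big(1+\frac nk\int(e^f-1)\mu_*\Big)^k\le\exp\Big(n\int(e^f-1)\mu_*\Big).
\]
Recall that either $b=0$, or $b=1$ and $s_N=n$. So (b) and (a) give, on $G_N$,
\begin{align*}
\frac1{s_N}\log\EE_Q\,e^{s_N\Psi_{\phi,f}(\lemp^\ell)}
&\le\int\big(a\phi+b(e^f-1)\big)(\mu_*-m)+o(1)\\
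&\le\epsilon\,\|a\phi+b(e^f-1)\|_{L^1}+o(1).
\end{align*}
We apply Markov's inequality, add $\PP(G_N^c)$, and let $\epsilon\to0$. For every real $z$ this gives
\begin{equation}\label{eq:half}
\limsup_{N\to\infty}\frac1{s_N}\log\PP\big(\Psi_{\phi,f}(\lemp^\ell)>z\big)\le-z .
\end{equation}
If $F$ is compact and $z<\inf_FI$, then finitely many of the open sets $\{\Psi_{\phi,f}>z\}$ cover $F$. This proves the upper bound for compact sets.

It remains to check exponential tightness. Let $z>0$. By \eqref{eq:mass} and \eqref{eq:half}, for each $j\ge1$ there is $T_j$ such that $\PP(\lemp^\ell(B_j)>T_j)\le e^{-(z+j)s_N}$ for large $N$. The total mass of $\lemp^\ell$ is $\ell^{-d}$, so after increasing $T_j$ this holds for all $N$. The set $\{\mu:\mu(B_j)\le T_j\text{ for all }j\}$ is compact, and its complement has probability at most $e^{-zs_N}$ for large $N$.
\end{proof}

\section{Proof of Lemma \ref{lem:key}}

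We first analyze the conditional gas in a single ball. We then descend from the macroscopic scale to the Debye length, and finally continue below it. Until the last proof of this section we use the notation of Definition \ref{def:cond}, in which the ball has radius one.

\begin{lemma}\label{lem:tame}
There are $M>0$ and $\delta_0\in(0,\delta_1/2]$, depending only on $d$ and $m$, such that $r\le\bar r$ and $D(r)\le\delta_0$ imply
\begin{equation}\label{eq:tame}
k\ge1,\qquad\lemp^r(B_3)\le M,\qquad\sup_{B_1}|\nabla U_0|\le M .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:field}, $|\int\chi\,d(\lemp^r-m_r)|\le C\|\nabla\chi\|_\infty D(r)$ for $\chi\in C_c^\infty(B_4)$. Since $m/2\le m_r\le3m/2$, the first two claims follow for small $\delta_0$. Consequently $\nabla U_0=E^r-\nabla g*(\lemp^r|_{B_3})$ has norm at most $C$ in $L^1(B_3)$. As $\Delta U_0=c_dm_r$ in $B_3$, the third claim follows from \eqref{eq:grad}.
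\end{proof}

Condition \eqref{eq:tame} depends only on the exterior of $B_r$. When it holds we call the exterior \emph{tame}.

\begin{lemma}\label{lem:one}
Let $r\le\bar r$, $\kappa=\kappa_r\ge1$ and $n=n_r\ge2^d$, and fix a tame exterior. There is a positive $\mu_*\in C(\overline B_1)$ of mass $k/n$ such that
\begin{equation}\label{eq:EL}
u:=-\log\mu_*=\kappa(g*\mu_*+U)+\mathrm{const}\quad\text{on }B_1 .
\end{equation}
The function $u$ belongs to $C^2(B_1)$ and solves \eqref{eq:PB}. With $\eta=n^{-1/d}$, for all $Y$, all bounded densities $\rho$ on $B_1$ of mass $k/n$, and all $\epsilon>0$,
\begin{gather}
\log\frac{dQ}{d\Pi_{\mu_*}}(Y)\le-\frac{\kappa n}2\E(\widetilde\mu_Y-\mu_*)+C\kappa n\eta,\label{eq:dens}\\
\ent[\Pi_\rho|Q]\le n\,\ent[\rho|\mu_*]+\frac{\kappa n}2\E(\rho-\mu_*)+C\kappa n\eta,\label{eq:relent}\\
Q\big(\|E^r-\kappa^{-1}\nabla u\|_{L^1(B_1)}>\epsilon\big)\le\exp\big(-(c\epsilon^2-C\eta)\kappa n\big).\label{eq:conc}
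\end{gather}
\end{lemma}

\begin{proof}
\step{1} We construct $\mu_*$. For a bounded density $\mu$ on $B_1$ of mass $k/n$, let $\mathcal T\mu$ be the density of the same mass proportional to $e^{-\kappa(g*\mu+U)}$. On $B_1$ we have $g*\mu\ge-C$, and also $\int_{B_1}g*\mu\le C$. Applying Jensen's inequality to the normalizing constant, we get $\mathcal T\mu\le\Lambda_0$, where $\Lambda_0$ may depend on $\kappa$ and $U$ but not on $\mu$. Thus $\mathcal T$ maps the closed convex set
\[
\Big\{\mu\in C(\overline B_1):0\le\mu\le\Lambda_0,\ \int\mu=k/n\Big\}
\]
continuously into itself, and its image is uniformly Lipschitz. Schauder's theorem gives a fixed point $\mu_*$. Since $\mu_*$ is Lipschitz on $B_1$, we have $g*\mu_*\in C^2(B_1)$. Taking the Laplacian of \eqref{eq:EL} gives \eqref{eq:PB}.

\step{2} We split the Hamiltonian. Let
\begin{equation}\label{eq:F}
F(Y)=\frac1{n^2}\sum_{i\ne j}g(y_i-y_j)-2\G(\mu_Y,\mu_*)+\G(\mu_*,\mu_*).
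\end{equation}
Substituting \eqref{eq:EL} into \eqref{eq:Q} gives $dQ=Z_*^{-1}e^{-\kappa nF/2}\,d\Pi_{\mu_*}$, where $Z_*$ normalizes. For $\rho$ as in the statement, \eqref{eq:EG} and the bound $g\ge-\log2$ on $B_2$ give
\begin{equation}\label{eq:meanF}
\EE_{\Pi_\rho}F=\E(\rho-\mu_*)-\frac1k\G(\rho,\rho)\le\E(\rho-\mu_*)+\frac Cn .
\end{equation}
Taking $\rho=\mu_*$ and using Jensen's inequality, we find $\log Z_*\ge-C\kappa$. Lemma \ref{lem:smear} in Appendix A states that
\begin{equation}\label{eq:Flow}
F(Y)\ge\E(\widetilde\mu_Y-\mu_*)-C\eta .
\end{equation}
Since $n\eta\ge1$, these two bounds imply \eqref{eq:dens}. From \eqref{eq:Flow} we also get $\log Z_*\le C\kappa n\eta$. Then \eqref{eq:relent} follows from \eqref{eq:meanF} and the identity
\[
\ent[\Pi_\rho|Q]=n\,\ent[\rho|\mu_*]+\frac{\kappa n}2\EE_{\Pi_\rho}F+\log Z_* .
\]

\step{3} On $B_1$ we have $E^r-\kappa^{-1}\nabla u=\nabla g*(\mu_Y-\mu_*)$. For $|z|\le1$,
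\[
\|\nabla g(\cdot-z)-\nabla g\|_{L^1(B_2)}\le C|z|\log(2/|z|)\le C|z|^{1/2}.
\]
All but $C\eta$ of the mass of $\sigma_y$ lies within distance $2\eta$ of $y$. Hence $\|\nabla g*(\mu_Y-\widetilde\mu_Y)\|_{L^1(B_1)}\le C\eta^{1/2}$. By \eqref{eq:EG},
\[
\|E^r-\kappa^{-1}\nabla u\|_{L^1(B_1)}^2\le C\E(\widetilde\mu_Y-\mu_*)+C\eta ,
\]
and so \eqref{eq:dens} implies \eqref{eq:conc}.
\end{proof}

\begin{lemma}[Above the Debye length]\label{lem:above}
Assume $N\beta\to\infty$. There is $K_0\ge2^d$ such that the following holds for large $N$ and all $r\le\bar r$ with $\min(n_r,\kappa_r)\ge K_0$. There is an event $G(r)\in\F_r$ with
\[
\PP(G(r)^c)\le Ce^{-cn_r\kappa_r},
\]
on which the exterior is tame and $|\mu_*-m|\le\omega(r)+C/\kappa_r$ on $B_{1/2}$.
\end{lemma}

\begin{proof}
Let $\epsilon_0=8^{-d-1}\delta_0/2$. For a tame exterior, consider the condition
\begin{equation}\label{eq:close}
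\|E^r-\kappa_r^{-1}\nabla u\|_{L^1(B_1)}\le\epsilon_0 .
\end{equation}
If $K_0$ is large, \eqref{eq:conc} shows that it fails with conditional probability at most $e^{-cn_r\kappa_r}<1/2$.

Suppose that a configuration satisfies $D(r)\le\delta_0$ and \eqref{eq:close}. Then $\int_{B_1}|\nabla u|\le\delta_1\kappa_r$, so Lemma \ref{lem:pde} applies to $u$. By \eqref{eq:field}, if $K_0$ is large,
\[
D(r/8)=8^{d+1}\int_{B_{1/2}}|E^r|\le8^{d+1}\big(\epsilon_0+C\kappa_r^{-1/2}\big)\le\delta_0 .
\]
Since $D(r)\le\delta_0$ forces the exterior to be tame, we conclude that
\[
\PP\big(D(r)\le\delta_0<D(r/8)\big)\le e^{-cn_r\kappa_r}.
\]
Choose $J\ge0$ with $8^Jr\in(\bar r/8,\bar r]$. We apply the last bound at the scales $8^jr$, $1\le j\le J$, and Lemma \ref{lem:macro} at the scale $8^Jr$. As $n_r\kappa_r=\beta N^2r^{d+2}$, we obtain
\[
\PP(D(r)>\delta_0)\le e^{-c\beta N^2}+\sum_{j\ge1}\exp\big(-c\,8^{j(d+2)}n_r\kappa_r\big)\le Ce^{-cn_r\kappa_r}.
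\]

Now define $G(r)=\{\PP(D(r)\le\delta_0\mid\F_r)\ge1/2\}$. By Markov's inequality, $\PP(G(r)^c)\le2\PP(D(r)>\delta_0)$. An exterior in $G(r)$ is tame, and there is a choice of $Y$ for which both $D(r)\le\delta_0$ and \eqref{eq:close} hold. So Lemma \ref{lem:pde} applies to $u$, which does not depend on $Y$, and gives the bound on $\mu_*$.
\end{proof}

Below the Debye length, Lemma \ref{lem:pde} is no longer available. We use instead that the particles are almost independent and uniform. Let $\Pi$ be the law of $k$ independent uniform points in $B_1$.

\begin{lemma}[Below the Debye length]\label{lem:below}
Assume $N\beta\to\infty$ and $N(N\beta)^{-d/2}\to\infty$. Let $\delta\in(0,m/2)$. There are $c,C>0$, which may depend on $\delta$, such that the following holds for large $N$ and all $r$ with $n_r\ge1$ and $\kappa_r\le c$. There is $G'(r)\in\F_r$ with $\PP(G'(r)^c)\le Ce^{-cn_r}$ on which
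\[
\Big|\frac{k}{n_r|B_1|}-m\Big|\le\delta,\qquad\log\frac{dQ}{d\Pi}\le C\sqrt{\kappa_r}\,n_r .
\]
On this event, every density $\rho\le\Lambda$ on $B_1$ of mass $k/n_r$ satisfies
\[
\ent[\Pi_\rho|Q]\le\ent[\Pi_\rho|\Pi]+C_\Lambda\sqrt{\kappa_r}\,n_r .
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\delta$. Fix $K\ge K_0$ such that $C/K\le\delta/8$, where $C$ is the constant in Lemma \ref{lem:above}. Let $r_j=2^jr$ and choose $J$ with $K\le\kappa_{r_J}<4K$. Our hypotheses imply that $r_J\to0$ and $n_{r_J}\to\infty$, uniformly in $r$. So for large $N$, on $G(r_J)$, the density $\mu_*$ at scale $r_J$ is within $\delta/4$ of $m$ on $B_{1/2}$. Set
\[
\xi_j=2^{j-J},\qquad p_j=\frac{\#\{i:x_i\in B_{r_j}\}}{N|B_{r_j}|}.
\]

\step{1} Let $0\le j<J$. Assume that the exterior of $B_{r_J}$ is tame and that $|p_i-m|\le\delta$ for $j\le i<J$. This condition is $\F_{r_j}$-measurable. We claim that, at scale $r_j$ and for $\rho\le\Lambda$,
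\begin{equation}\label{eq:iid}
\log\frac{dQ}{d\Pi}\le C\xi_jn_{r_j},\qquad\ent[\Pi_\rho|Q]\le\ent[\Pi_\rho|\Pi]+C_\Lambda\xi_jn_{r_j}.
\end{equation}
For $r_j\le\tau\le3r_J$, the ball $B_\tau$ contains at most $CN\tau^d$ particles. We use \eqref{eq:tame} for $V$ together with the particles outside $B_{3r_J}$, and sum over dyadic annuli for the others. For $x\in B_{r_j}$ this gives
\[
\Big|\nabla V(x)+\frac1N\sum_{|x_i|\ge3r_j}\nabla g(x-x_i)\Big|\le Mr_J+C\sum_{i=j}^Jr_i\le Cr_J .
\]
Thus, at scale $r_j$, we have $|\nabla U_0|\le C/\xi_j$ on $B_1$. Also $\kappa\le C\xi_j^2$, and $\mu_Y$ and $\near$ have mass at most $C$. It follows that
\[
H(Y)=\frac\kappa{2n}\sum_{i\ne i'}g(y_i-y_{i'})+\kappa\sum_i\big(U(y_i)-U_0(0)\big)
\]
satisfies $H\ge-C\xi_jn$ and $\EE_{\Pi_\rho}H\le C_\Lambda\xi_jn$. By these bounds and Jensen's inequality, $|\log\EE_\Pi e^{-H}|\le C\xi_jn$. Since $dQ/d\Pi=e^{-H}/\EE_\Pi e^{-H}$, this proves \eqref{eq:iid}.

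Under $\Pi$, the number of points in $B_{1/2}$ is binomial with parameters $k\le Cn_{r_j}$ and $2^{-d}$, so $p_{j-1}$ has mean $p_j$. For $j\ge1$, Hoeffding's inequality and \eqref{eq:iid} give
\begin{equation}\label{eq:hoeff}
Q(|p_{j-1}-p_j|>\epsilon)\le2\exp\big((C_1\xi_j-c_1\epsilon^2)n_{r_j}\big).
\end{equation}

\step{2} We choose the allowed increments to be
\[
\epsilon_j=(C_1\xi_j/c_1)^{1/2}+\frac\delta{12}2^{-j/2}.
\]
Fix $j_0\ge1$ with $4(C_1/c_1)^{1/2}2^{-j_0/2}\le\delta/4$, and let $J'=J-j_0$. Then $\sum_{j=1}^{J'}\epsilon_j\le\delta/2$. We have $J'\ge0$ provided $\kappa_r\le K4^{-j_0}$, which we assume. Define
\begin{align*}
A_{J'}&=G(r_J)\cap\{|p_j-m|\le\delta/2\text{ for }J'\le j<J\},\\
A_{j-1}&=A_j\cap\{|p_{j-1}-p_j|\le\epsilon_j\}\qquad(1\le j\le J').
\end{align*}
On $G(r_J)$, \eqref{eq:dens} and $\kappa_{r_J}<4K$ give $Q\le e^{o(n_{r_J})}\Pi_{\mu_*}$ at scale $r_J$. Under $\Pi_{\mu_*}$, each of the $j_0$ variables $p_{J'},\dots,p_{J-1}$ is a multiple of a binomial variable, and has mean within $\delta/4$ of $m$. Hoeffding's inequality and Lemma \ref{lem:above} therefore give $\PP(A_{J'}^c)\le Ce^{-cn_{r_J}}$ for large $N$.

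Each event $A_j$ belongs to $\F_{r_j}$ and implies the assumption of Step 1. By \eqref{eq:hoeff},
\[
\PP(A_j\setminus A_{j-1})\le2\exp\big(-c\,2^{j(d-1)}n_r\big).
\]
Summing over $j$ gives $\PP(A_0^c)\le Ce^{-cn_r}$. We take $G'(r)=A_0$ and apply \eqref{eq:iid} with $j=0$, noting that $\xi_0\le\sqrt{\kappa_r/K}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $r=L\ell$. Passing from $B_1$ to $B_L$ replaces a density $\rho$ by $\rho(\cdot/L)$. This multiplies energies by $L^{d+2}$, and multiplies masses and $\ent[\rho|\mu_*]$ by $L^d$. Correspondingly, $n_r\kappa_r=L^{d+2}n_\ell\kappa_\ell$ and $n_r=L^dn_\ell$.

Suppose $a>0$. For large $N$ we have $\kappa_r\ge aL^2/2$ and $n_r\kappa_r\ge aL^{d+2}s_N/2$. Moreover $n_r\to\infty$ and $\omega(r)\to0$. Take $G_N=G(r)$, and dilate the density $\mu_*$ of Lemma \ref{lem:one} to $B_L$. For large $L$, Lemma \ref{lem:above} gives the probability bound and (a). The errors in \eqref{eq:dens} and \eqref{eq:relent} are $o(s_N)$, because $\eta\to0$. To obtain (b), bound the energy in \eqref{eq:dens} from below by testing \eqref{eq:E} with $\phi$, and observe that smearing changes $\int\phi\,d\mu_Y$ by at most $C_{\phi,L}\eta$. Statement (c) follows from \eqref{eq:relent}. In both cases we may replace $n_\ell\kappa_\ell/s_N$ and $n_\ell/s_N$ by their limits, since the quantities they multiply are bounded uniformly in $N$.

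Suppose $a=0$. Then $\kappa_r\to0$ and $N(N\beta)^{-d/2}=n_\ell\kappa_\ell^{-d/2}\to\infty$. Apply Lemma \ref{lem:below} with $\delta=\epsilon$. Take $G_N=G'(r)$, and let $\mu_*$ be the constant density of mass $k/n_\ell$ on $B_L$. Since $n_r=L^ds_N$, the probability bound holds for large $L$. The three conclusions of Lemma \ref{lem:below} give (a), (b) and (c).
\end{proof}

\section{Proof of lower bound}

We use a change of measure inside the ball. The statement below also keeps track of empty regions, as is needed for Theorem \ref{thm:hole}.

\begin{lemma}\label{lem:lower}
Let $\mu$ be simple and let $O$ be a neighborhood of $\mu$ in $\M(\R^d)$. Let $A_N$ be the event that $\lemp^\ell\in O$ and that $\lemp^\ell$ gives no mass to $\{x:\mu(x)=0\}$. Then
\[
\liminf_{N\to\infty}\frac1{s_N}\log\PP(A_N)\ge-I(\mu).
\]
\end{lemma}

\begin{proof}
We may assume that $O=\{\mu':|\int f_j\,d(\mu'-\mu)|<1,\ 1\le j\le p\}$ with $f_j\in C_c(\R^d)$. Choose $T$ such that $\mu-m$ and all the $f_j$ vanish outside $B_T$. In this proof $C$ may depend on $\mu$, $T$, $a$ and the $f_j$, but not on $\epsilon$ or $L$.

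Apply Lemma \ref{lem:key} with $\epsilon$ small and $L\ge2T$, and fix an exterior in $G_N$. Define
\[
\zeta=\frac{\mu_*(B_T)}{m|B_T|},\qquad\rho=\zeta\mu\mathbf 1_{B_T}+\mu_*\mathbf 1_{B_L\setminus B_T}.
\]
Then $|\zeta-1|\le\epsilon/m$, and $\rho$ has the same mass as $\mu_*$. The function $(\rho-\mu_*)-(\mu-m)$ vanishes outside $B_T$, has integral zero, and is bounded by $C\epsilon$. By \eqref{eq:H-1} and the triangle inequality for $\sqrt\E$, we get $\E(\rho-\mu_*)\le\E(\mu-m)+C\epsilon$. Also
\[
\ent[\rho|\mu_*]=\int_{B_T}\zeta\mu\log\frac{\zeta\mu}{\mu_*}\le\int_{B_T}\mu\log\frac\mu m+C\epsilon=\NN[\mu|m]+C\epsilon .
\]
Thus (c) gives $\ent[\Pi_\rho|Q]\le s_N(I(\mu)+C\epsilon+o(1))$.

Under $\Pi_\rho$, almost surely no point falls where $\mu=0$. The variable $\int f_j\,d\mu_Y$ has variance at most $C/n_\ell$, and its mean is within $C\epsilon$ of $\int f_j\,d\mu$. So for small $\epsilon$ we have $\Pi_\rho(A_N)\to1$, uniformly in the exterior. The entropy inequality gives
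\[
\log Q(A_N)\ge-\frac{\ent[\Pi_\rho|Q]+\log2}{\Pi_\rho(A_N)}\ge-s_N\big(I(\mu)+C\epsilon+o(1)\big).
\]
We integrate over $G_N$, whose probability tends to one, and then let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, lower bound in $\M(\R^d)$]
Let $O$ be open and let $\mu\in O$ satisfy $I(\mu)<\infty$. Choose a mollifier $\psi$ with $\mu*\psi\in O$. The simple measures $\mu_T$ of Lemma \ref{lem:approx} lie in $O$ for large $T$. Apply Lemma \ref{lem:lower} to them and let $T\to\infty$.
\end{proof}

\section{Proof of statements about windows, holes and the microscopic scale}

Fix $x_0\in\Omega$ and let $\Theta_\tau(x)=x_0+\tau(x-x_0)$. By convexity, $\overline\Omega\subset\Theta_\tau\Omega$ for $\tau>1$.

\begin{proof}[Proof of Theorem \ref{thm:main}, LDP in $\M(\overline\Omega)$]
Consider the map $(\nu,\rho)\mapsto\nu+\rho$ on the product of $\M(\overline\Omega)$ with the closed set $\{\rho\in\M(\R^d):\rho(\Omega)=0\}$. It is continuous. By positivity, preimages of compact sets are compact. Hence $I_\Omega$ has compact sublevel sets. For the same reason, if $F\subset\M(\overline\Omega)$ is closed, then so is
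\[
F'=\{\nu+\rho:\nu\in F,\ \rho(\Omega)=0\}.
\]
If $\lemp^\ell|_\Omega\in F$ then $\lemp^\ell\in F'$, and $\inf_{F'}I=\inf_FI_\Omega$. This proves the upper bound.

For the lower bound, let $O\subset\M(\overline\Omega)$ be open, and let $\mu=\nu+\rho$ with $\nu\in O$, $\rho(\Omega)=0$ and $I(\mu)<\infty$. We must show that
\begin{equation}\label{eq:window}
\liminf_{N\to\infty}s_N^{-1}\log\PP(\lemp^\ell|_\Omega\in O)\ge-I(\mu).
\end{equation}
Restriction to $\Omega$ is continuous at every measure that does not charge $\partial\Omega$. So \eqref{eq:window} follows from the LDP in $\M(\R^d)$ if $\mu(\partial\Omega)=0$. This is always the case when $b=1$.

Let $b=0$ and $\rho_0=\rho|_{\partial\Omega}$. Take a smooth cutoff $\chi\ge\mathbf 1_{\overline\Omega}$ with compact support. Since $\E(\mu-m)<\infty$, testing with mollifications of $\chi|\phi|$ gives $\int\chi|\phi|\,d\mu\le C_{\mu,\chi}\|\phi\|_{H^1}$ for $\phi\in C_c^\infty(\R^d)$. Hence $\nu,\rho_0\in H^{-1}(\R^d)$. For $\tau>1$ set
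\[
\mu_\tau=(\Theta_{1/\tau})_\#\nu+(\Theta_\tau)_\#\rho_0+(\rho-\rho_0).
\]
Then $\mu_\tau(\partial\Omega)=0$, and $\mu_\tau|_\Omega=(\Theta_{1/\tau})_\#\nu\to\nu$ as $\tau\downarrow1$. Dilations are strongly continuous on $H^{-1}$, so \eqref{eq:H-1} gives $\E(\mu_\tau-\mu)\to0$, and hence $I(\mu_\tau)\to I(\mu)$. We obtain \eqref{eq:window} by applying the previous case to $\mu_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hole}]
The upper bound is the LDP upper bound for the closed set $\{0\}\subset\M(\overline\Omega)$. For the lower bound, let $\mu(\Omega)=0$ and $I(\mu)<\infty$. For $\tau>1$ the measure $\mu^\tau=\tau^d(\Theta_\tau)_\#\mu$ vanishes near $\overline\Omega$, and scaling gives $I(\mu^\tau)\le\tau^{d+2}I(\mu)$. Apply Lemma \ref{lem:approx} to $\mu^\tau$, with a mollifier of small support. This produces simple measures that vanish on $\Omega$ and have rate at most $\tau^{d+2}I(\mu)+o(1)$. Now use Lemma \ref{lem:lower}, let $\tau\downarrow1$, and optimize over $\mu$.

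The supercritical value of $I_\Omega(0)$ is immediate. For the subcritical value, extend $w$ by zero to $\R^d$. It is continuous and nonnegative, belongs to $H_0^1(\Omega)$, and satisfies $\int|\nabla w|^2=\int w$. If $\mu(\Omega)=0$, we test \eqref{eq:E} with functions in $C_c^\infty(\Omega)$ that converge to $-c_dmw$ in $H^1$. This gives $\E(\mu-m)\ge c_dm^2\int w$.

Conversely, $w+|x|^2/(2d)$ is subharmonic on $\R^d$. Indeed, it is harmonic in $\Omega$, and it satisfies the sub-mean inequality at every other point because $w\ge0$ vanishes there. So $\mu=m(1+\Delta w)$ is a positive measure with $\mu(\Omega)=0$. Since $\mu-m=\dv(m\nabla w)$, we have $\E(\mu-m)\le c_dm^2\int w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
The hypothesis $\beta N^{1-2/d}\to0$ is equivalent to $N(N\beta)^{-d/2}\to\infty$. Let $f\in C_c(\R^d)$ be nonnegative, let $\delta\in(0,m/2)$, and take $L\ge1$ with $\operatorname{supp}f\subset B_L$. Apply Lemma \ref{lem:below} with $r=LN^{-1/d}$, so that $n_r=L^d$ and $\kappa_r\to0$. On $G'(r)$ we have $Q\le(1+o(1))\Pi$, so the total variation distance between $Q$ and $\Pi$ tends to zero. Hence, on this event,
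\[
\EE\Big[e^{-\sum_if(N^{1/d}x_i)}\,\Big|\,\F_r\Big]=\Big(1-\frac1{|B_L|}\int(1-e^{-f})\Big)^k+o(1),\qquad\Big|\frac k{|B_L|}-m\Big|\le\delta .
\]
The complement has probability at most $Ce^{-cL^d}$, with constants independent of $L$. Let $N\to\infty$, then $L\to\infty$, and then $\delta\to0$. The Laplace functional converges to $\exp(-m\int(1-e^{-f}))$, which is that of the Poisson process of intensity $m$.
\end{proof}

\section{Appendix A}

Here we prove \eqref{eq:Flow}. Spreading each charge over a small ball is a classical device of Onsager; see \cite{RS,CHM} for its use with Coulomb gases. The error is usually controlled by an $L^\infty$ bound on the background measure. We have no such bound uniformly in $\kappa$, because $\mu_*$ may concentrate near $\partial B_1$. Definition \ref{def:smear} is chosen so that a maximum principle can be used instead.

\begin{lemma}\label{lem:smear}
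Let $\kappa\ge1$ and $n\ge2^d$, let the exterior be tame, and let $\mu_*\in C(\overline B_1)$ be a positive density of mass $k/n$ satisfying \eqref{eq:EL}. Then the function $F$ in \eqref{eq:F} satisfies $F(Y)\ge\E(\widetilde\mu_Y-\mu_*)-C\eta$ for every $Y\in B_1^k$.
\end{lemma}

\begin{proof}
Extend $\mu_*$ by zero, let $h=g*\mu_*$, and write
\[
Sf(x)=\int f\,d\sigma_x=q\,(f*\lambda_\eta)(tx)+(1-q)\int f\,d\lambda_1 .
\]
We use that $g*\lambda_\eta\le g$, by superharmonicity, and that $g*\lambda_1\le C$.

\step{1} We show that
\begin{equation}\label{eq:SU}
SU\le U+C_0\eta\quad\text{on }B_1 .
\end{equation}
Since $U_0$ is $M$-Lipschitz on $B_1$, we have $SU_0\le U_0+C\eta$. For $|x|<1\le|z|$,
\[
|tx-z|^2-t|x-z|^2=(1-t)(|z|^2-t|x|^2)\ge0 .
\]
Hence $q\,g(tx-z)\le g(x-z)$ if $d\ge3$, and $g(tx-z)\le g(x-z)-\frac12\log t$ if $d=2$. In both cases $(g*\sigma_x)(z)\le g(x-z)+C\eta$. Integrating in $z$ against $\near$, whose mass is at most $M$, completes the proof of \eqref{eq:SU}.

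\step{2} We show that
\begin{equation}\label{eq:Sh}
h-Sh\le C\eta\quad\text{on }\R^d .
\end{equation}
Consider the continuous function
\[
v=h-Sh-(1-q)\frac kn\,g*\lambda_1 .
\]
The last term is absent for $d=2$, so in every dimension $v\le h-Sh\le v+C\eta$. The distributional Laplacian of $v$ is a bounded function:
\[
-c_d^{-1}\Delta v=\mu_*-qt^2(\mu_**\lambda_\eta)(t\,\cdot)-(1-q)\frac kn\lambda_1 .
\]
The right side is nonpositive outside $\overline B_1$. On $B_1$ it is at most $\mu_*-t^2S\mu_*$, because there $\frac kn\lambda_1=\int\mu_*\,d\lambda_1$.

Let $O=\{v>(C_0+4)\eta\}$. On $O\cap B_1$, \eqref{eq:EL} and \eqref{eq:SU} give
\[
\log\mu_*-S\log\mu_*=-\kappa(h-Sh)+\kappa(SU-U)\le-4\kappa\eta\le2\log t ,
\]
where we used $\kappa\ge1$ and $\eta\le1/2$. By Jensen's inequality, $\mu_*\le t^2S\mu_*$ on $O\cap B_1$. Thus $v$ is subharmonic in the open set $O$.

At infinity, $v$ tends to $-(1-q)\int h\,d\lambda_1\le0$ if $d\ge3$, and to $\frac kn\log t<0$ if $d=2$. So $O$ is bounded, and $v=(C_0+4)\eta$ on $\partial O$. The maximum principle shows that $O$ is empty. This proves \eqref{eq:Sh}.

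\step{3} For distinct $y,y'\in B_1$,
\[
\G(\sigma_y,\sigma_{y'})\le q^2g(t(y-y'))+C(1-q)\le g(y-y')+C\eta ,
\]
since $q^2t^{2-d}=1$. Also $\G(\sigma_y,\sigma_y)\le C(1+g(\eta))\le C\eta^{1-d}=Cn\eta$. As $k\le Mn$, summing these bounds gives
\[
\G(\widetilde\mu_Y,\widetilde\mu_Y)\le\frac1{n^2}\sum_{i\ne j}g(y_i-y_j)+C\eta .
\]
Finally $\G(\widetilde\mu_Y,\mu_*)=\int Sh\,d\mu_Y$. By \eqref{eq:EG} and \eqref{eq:Sh},
\[
\E(\widetilde\mu_Y-\mu_*)\le F(Y)+2\int(h-Sh)\,d\mu_Y+C\eta\le F(Y)+C\eta .\qedhere
\]
\end{proof}

\section{Appendix B}

We prove Lemma \ref{lem:macro} by the usual truncation argument for the macroscopic upper bound; compare \cite{BZ,CGZ,Se}.

\begin{proof}[Proof of Lemma \ref{lem:macro}]
Almost everywhere in $B_{4\bar r}$ we have $\nabla V=-\nabla g*\mu_V$. By \eqref{eq:field}, for $r\in[\bar r/8,\bar r]$,
\[
D(r)\le C\|\nabla g*(\emp-\mu_V)\|_{L^1(B_{4\bar r})}.
\]
The kernel $\nabla g$ is the sum of a bounded continuous function and a function of arbitrarily small $L^1$ norm. Hence the right side is a weakly continuous function of the probability measure $\emp$. It therefore suffices to show that, for each closed set $F$ of probability measures with $\mu_V\notin F$, there is $c_F>0$ with $\PP(\emp\in F)\le e^{-c_F\beta N^2}$ for large $N$.

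After adding a constant to $V$ we may assume $\widetilde V\ge0$. Then
\[
W(x,y):=g(x-y)+V(x)+V(y)\ge\widetilde V(x)+\widetilde V(y).
\]
The functionals $\mathcal I^T(\mu)=\frac12\iint\min(W,T)\,d\mu\,d\mu$ are continuous and increase to $\mathcal I_V$. For some $T$ we have $\inf_F\mathcal I^T>\mathcal I_V(\mu_V)$. Otherwise, almost minimizers over $F$ would form a tight sequence as $T\to\infty$, and a limit point would be a minimizer of $\mathcal I_V$ lying in $F$. Choose $\epsilon\in(0,1)$ such that $e_F:=(1-\epsilon)\inf_F\mathcal I^T>\mathcal I_V(\mu_V)$. When $\emp\in F$,
\[
\mathcal H_N\ge\frac12\sum_{i\ne j}W(x_i,x_j)\ge N^2e_F-\frac{NT}2+\epsilon(N-1)\sum_i\widetilde V(x_i).
\]
For large $N$ we have $\epsilon\beta(N-1)\ge\alpha$, and $N=o(\beta N^2)$. Thus
\[
\int_{\{\emp\in F\}}e^{-\beta\mathcal H_N}\,dX_N\le\exp\big(-\beta N^2(e_F+o(1))\big).
\]
On the other hand, for small $\tau$ the bounded, compactly supported density $\mu=\mu_V*\lambda_\tau$ satisfies $\mathcal I_V(\mu)<e_F$, because $g$ is superharmonic and $V$ is continuous. Jensen's inequality with respect to $\mu^{\otimes N}$ gives $\log Z_{N,\beta}\ge-\beta N^2(\mathcal I_V(\mu)+o(1))$. Dividing the two bounds finishes the proof.
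\end{proof}

\end{document}
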